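# Color Confinement and Off-Diagonal Long Range Order at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanada, Shimada and Wintergerst proposed that the constant offset of the distribution of Polyakov loop phases is the condensate fraction of a large-$N$ gauge theory, and that it corresponds to off-diagonal long range order (ODLRO). Their demonstration covers free systems. We treat bosonic U($N$) gauge theories with an arbitrary potential. We prove a lower bound on the offset in terms of the moment of inertia of the gauge orbits, and this bound is attained in a solvable model. As a consequence, the offset is nonzero below an explicit $N$-independent temperature and tends to one as $T\to0$. This holds in the Yang-Mills matrix model at every coupling, including the massless point, and in Hamiltonian lattice Yang-Mills theory in any volume. We then show that the offset is not measured by the one-color density matrix, as had been proposed, but by the ODLRO of a spectator spin. This ODLRO is at least as large as the offset, and equals it when the phase distribution factorizes and has a single symmetric peak.

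## 1 Introduction

In this paper we show that the Bose-condensed component of a large-$N$ gauge theory survives arbitrarily strong interactions, and we identify the long range order that it carries.

We characterize the phases by the distribution $\rho(\theta)$ of the eigenvalue phases of the Polyakov loop. It is uniform in the confined phase, and develops a gap at the Gross-Witten-Wadia (GWW) transition [2]. In between, its constant offset
$$c=2\pi\min_\theta\rho(\theta)=1-\frac MN$$
gives the size $M$ of the deconfined sector [1,3]. Hanada, Shimada and Wintergerst (HSW) [1] proved that the analogous offset of an ideal Bose gas is its condensate fraction. For gauge theories they put forward two expectations. The first is that the offset persists at strong coupling. The second is that it equals the largest eigenvalue of a one-color reduced density matrix, which plays the role of the Penrose-Onsager criterion.

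Later work has supported the first expectation by simulations [4] and by arguments based on wave packets and the strong-coupling lattice limit [5]. The size $M$ has been identified with the number of rows of dominant Young diagrams in the Gaussian matrix model, and a prescription has been proposed for interacting models [6]. Chiral symmetry of probe quarks was found numerically to be broken in the partially confined phase, and this was conjectured to be general [7]. To our knowledge, no positive lower bound on the offset, uniform in $N$, has been proved for the interacting Yang-Mills matrix model. Nor has an equality with ODLRO been proved at general coupling.

We have two aims, one for each expectation. The results are as follows.

1. For any potential, the offset is bounded below by a Curie-Weiss magnetization. In a matrix model, the bound is positive once the thermal de Broglie wavelength exceeds a fixed multiple of the size of the matrices (Sec. 2.1).
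2. For the Yang-Mills matrix model and for lattice Yang-Mills theory, this gives $c>0$ at low temperature with no further assumption (Secs. 2.3 and 2.4).
3. The one-color criterion fails, already at zero coupling. No functional of the singlet Gibbs state can replace it in general (Sec. 4.1).
4. The offset is measured by the ODLRO of a spin attached to the colors (Sec. 4.2).

The mechanism behind 1 and 2 is explained in Sec. 3. Open questions are collected in Sec. 5, and the longer estimates are in the appendices.

We use units with $\hbar=k_{\rm B}=1$, and write $\beta=1/T$ and ${\rm tr}={\rm Tr}/N$ for $N\times N$ matrices.

## 2 The constant offset at arbitrary coupling

We state the general bound first, and then apply it to three examples.

### 2.1 Theories with an arbitrary potential

Let the configuration space be a Euclidean space or a closed Riemannian manifold. The gauge group ${\rm U}(N)\times G'$ acts on it by isometries. The compact group $G'$ stands for gauge transformations at other lattice sites, if there are any, and projection onto its invariants is always understood. The Hamiltonian is
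$$H=-\tfrac12\Delta+V .$$
Here $V$ is continuous, gauge invariant and bounded below. We assume ${\rm Tr}\,e^{-\beta(-\kappa\Delta+V)}<\infty$ for all $\beta,\kappa>0$. The partition function is
$$Z=\int_{{\rm U}(N)}dg\,w(g),\qquad w(g)={\rm Tr}\big(\hat g\,e^{-\beta H}\big)\ge0 ,$$
and the Polyakov loop $g$ has the probability distribution $w(g)dg/Z$.

To define the offset without presupposing a large-$N$ limit, we use
$$h_g(z)={\rm tr}\,\frac{1+zg}{1-zg},\qquad |z|<1 .$$
Its real part is $2\pi$ times the phase distribution smoothed by the Poisson kernel. We call a sequence of events *negligible* if its probability decays faster than $e^{-CN}$ for every $C$. The offset $c$ is the supremum of all $c'$ such that, for every $r<1$, the event
$$\min_{|z|\le r}{\rm Re}\,h_g(z)<c'$$
is negligible.

We say that the theory *factorizes* if there is a distribution $\rho$ such that any fixed deviation of the phases from all rotations of $\rho$, in the weak topology, is negligible. In that case $c=2\pi\,{\rm ess\,inf}\,\rho$, as usual.

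Let $v_A(X)$ be the velocity of the configuration $X$ under the gauge rotation $e^{isA}$. Fix $N$-independent numbers $I>0$ and $0\le\epsilon<\frac12$. Suppose that to each $X$ in some gauge-invariant set we assign, measurably and covariantly, a subspace $E(X)\subset\mathbb C^N$ such that
$$\dim E(X)\ge(1-\epsilon)N,\qquad |v_A(X)|^2\le I\,N\,{\rm Tr}A^2 \tag{1}$$
for all Hermitian $A$ supported on $E(X)$. We call these configurations *light*. In words, most colors can be rotated with a moment of inertia of at most $I$. If all configurations are light with $\epsilon=0$, the theory has *bounded inertia*.

Finally, let $\mu(J)$ be the largest solution of
$$\mu=\tanh(J\mu).$$
It is positive exactly when $J>1$.

**Theorem 1.** *Suppose that, outside a negligible event, the Euclidean path spends a time at least $\ell$ in light configurations. Then, whatever the potential,*
$$c\ \ge\ (1-\epsilon)\,\mu\!\left(\frac{(1-2\epsilon)\,\ell}{4I}\right). \tag{2}$$

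Factorization is not assumed here.

To see the meaning of (2), take Hermitian matrices $X_a$ with the metric $N\sum_a{\rm Tr}\,dX_a^2$. If $\sum_a|X_af|^2\le R^2|f|^2$ for all $f\in E(X)$, then
$$|v_A|^2=N\sum_a{\rm Tr}\big|[A,X_a]\big|^2\le4R^2N\,{\rm Tr}A^2, \tag{3}$$
so we may take $I=4R^2$. For $\epsilon=0$ and $\ell=\beta$, the bound is positive when $\sqrt\beta>4R$. This has the form of the de Broglie criterion for Bose-Einstein condensation.

### 2.2 The U($N$) rotor

Let the configuration be a unitary matrix $U$, with metric $IN\,{\rm Tr}\,dU^\dagger dU$ and $V=0$. The gauge group acts by left multiplication. Then $w$ is the heat kernel at time $t=\beta/I$.

The large-$N$ phase distribution is that of Durhuus and Olesen. It is even, has a single peak, and satisfies $2\pi\rho(\pi)=\mu(t/4)$ [8,9]. Hence (2) is an equality with $\epsilon=0$ and $\ell=\beta$. In this case the function on the right of (2) cannot be improved.

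### 2.3 Lattice Yang-Mills theory in any volume

Consider the Kogut-Susskind Hamiltonian on a periodic $d$-dimensional cubic lattice of side at least two. In lattice units, each link has the metric $(N/\lambda){\rm Tr}\,dU^\dagger dU$, where $\lambda$ is the 't Hooft coupling. The magnetic potential is arbitrary.

A gauge rotation at one site moves $2d$ links, so the inertia is bounded with $I=2d/\lambda$. The bare Polyakov loop at that site therefore obeys
$$c\ge\mu\!\left(\frac{\lambda}{8dT}\right). \tag{4}$$
The volume does not enter, and no strong-coupling expansion is used.

### 2.4 The Yang-Mills matrix model

Take $D\ge2$ traceless Hermitian matrices, with the metric used in (3) and
$$V=\frac{\lambda N}{4}\sum_{a,b}{\rm Tr}\big|[X_a,X_b]\big|^2+\frac{m^2N}{2}\sum_a{\rm Tr}X_a^2 .$$
This family interpolates between the Gaussian model ($\lambda=0$) and the bosonic part of D0-brane quantum mechanics ($m=0$, $D=9$). Its energy scale is
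$$\Omega=\max\big\{m,\ (\lambda(D-1))^{1/3}\big\}>0 .$$

The inertia is now unbounded, and for $m=0$ the potential has flat directions. This is why Theorem 1 allows a fraction $\epsilon$ of heavy colors and a fraction of exceptional times. Appendix C verifies its hypothesis and obtains, for every $0<\epsilon<\frac12$,
$$c\ \ge\ (1-\epsilon)\,\mu\!\left(\frac{(1-2\epsilon)\,\epsilon^2\,\Omega}{1568\,D^3\,T}\right). \tag{5}$$

Choosing $\epsilon=\frac13$ gives
$$c>0\qquad\text{for}\qquad T<\frac{\Omega}{(35D)^3}.$$
Choosing $\epsilon^2$ to be a large multiple of $(T/\Omega)\log(\Omega/T)$ gives, as $T\to0$,
$$\frac MN=1-c=O\Big(\sqrt{(T/\Omega)\log(\Omega/T)}\Big).$$

Both statements are uniform in the dimensionless coupling $\lambda/m^3\in[0,\infty]$. Thus *at low temperature, no GWW transition separates weak from strong coupling.* Our temperature is many orders of magnitude below the transition seen in simulations [4]. What matters is that it does not depend on $N$.

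## 3 Underlying mechanism

HSW traced the offset to the gauge invariance of the confined sector, which makes the Polyakov loop Haar-random there. Their argument uses knowledge of the state. We use the kinetic term instead. It forces the configuration to diffuse along its gauge orbit, and a gauge-invariant potential cannot resist this motion.

The construction is a version of the skew-product decomposition of Brownian motion. The corresponding centrifugal energy of non-singlet states is familiar from one-matrix quantum mechanics [10].

**Splitting the Hamiltonian.** Fix $I'>I$. For light $X$, let $T_\alpha(X)$ be a basis of the Hermitian matrices supported on $E(X)$, with $N\,{\rm Tr}\,T_\alpha T_\beta=\delta_{\alpha\beta}$. Define $K$ by the quadratic form
$$\langle\psi|K|\psi\rangle=\frac1{2I'}\int_{\rm light}dX\sum_\alpha\big|v_{T_\alpha}\cdot\nabla\psi\big|^2 ,$$
and set $H'=H-K$.

By (1), the sum over $\alpha$ is at most $I|\nabla\psi|^2$. Hence $H'$ is a Schrödinger operator whose inverse mass matrix is real, measurable, and lies between $1-I/I'$ and $1$. It has the same form domain as $H$. We need three properties.

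- The operator $e^{-\beta H'/n}$ is trace class, by the min-max principle. It has a nonnegative gauge-invariant kernel $k(X,Y)$, by the Beurling-Deny criterion. We include the $G'$ average in $k$.
- On singlets, $H'=H$.
- We have $(e^{-\beta K/n}\psi)(X)=\mathbb E\,\psi(bX)$, where $b$ is Brownian motion on ${\rm U}(E(X))$ at time $\beta/(nI')$. If $X$ is not light, $b=1$.

To see the last property, regard $\psi(uX_0)$ as a function of $u\in{\rm U}(N)$. Since $E(uX_0)=uE(X_0)$, the operator $K$ becomes $-1/(2I')$ times the Laplacian of the fixed subgroup ${\rm U}(E(X_0))$, acting on $u$ from the right.

**The Polyakov loop as a noisy product.** Put $\mathcal T=e^{-\beta K/n}e^{-\beta H'/n}$. The Trotter formula for a form sum of two semibounded operators converges in trace norm when one of them generates a trace-class semigroup [11]. Thus ${\rm Tr}(\mathcal T^n\hat g)\to w(g)$ uniformly in $g$, at fixed $N$.

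Insert a gauge rotation $U_j$ at each time step. The kernel of $\mathcal T$ is
$$\mathcal T(X,Y)=\mathbb E\,k(X,b^{-1}Y).$$
Shifting $U_j\to b_jU_j$, we obtain for any class function $F$
$$\int dg\,F(g)\,{\rm Tr}(\mathcal T^n\hat g)=\int\prod_{j=1}^n dX_j\,dU_j\,k(X_j,U_jX_{j+1})\ \mathbb E\,F(b_1U_1\cdots b_nU_n). \tag{6}$$
Here $X_{n+1}=X_1$. The weight is nonnegative, and the $b_j$ are independent once the $X_j$ and $U_j$ are given.

Integrating over the $U_j$ projects onto singlets, where $H'=H$. So, modulo gauge transformations, the $X_j$ are distributed exactly as the true thermal path at times $j\beta/n$.

As $n\to\infty$, the number of light $X_j$, multiplied by $\beta/n$, converges in probability to the time spent in light configurations. Indeed, the indicator of lightness along the path is stationary, and it is continuous in mean square by strong continuity of $e^{-\tau H}$. For each $N$ we take $n$ so large that the errors from both limits are negligible.

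Now condition on all $X_j$ and $U_j$, and move the $U_j$ to the right. This conjugates the $b_j$, and gives $g=B_tW$ with $W=U_1\cdots U_n$ fixed. The process $B_u$ solves
$$dB=B\Big(iP\,dA\,P-\tfrac12({\rm tr}P)\,P\,du\Big),\qquad B_0=1 . \tag{7}$$
Here $\mathbb E\,dA_{ij}dA_{kl}=\delta_{il}\delta_{jk}\,du/N$. The projection $P(u)$ is deterministic and piecewise constant, with ${\rm tr}P\ge1-\epsilon$. The total time satisfies $t\le\beta/I'$. For any $\ell'<\ell$, it also satisfies $t\ge\ell'/I'$ outside a negligible event.

**The noise produces an offset.** All dependence on the potential now sits in $W$ and $P(u)$, over which we have no control. The following lemma shows that we need none.

**Lemma.** *Fix $r<1$, $t_0$ and $\eta>0$. There is $\kappa>0$ such that, for large $N$, uniformly in $W$, $P(\cdot)$ and $t\le t_0$,*
$${\rm Prob}\Big[\min_{|z|\le r}{\rm Re}\,h_{B_tW}(z)<(1-\epsilon)\,\mu\big(\tfrac{(1-2\epsilon)t}{4}\big)-\eta\Big]\le e^{-\kappa N^2}.$$

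For $P\equiv1$, the large-$N$ distribution is a free convolution with free unitary Brownian motion, which is well understood [9]. Appendix A proves the lemma for an arbitrarily moving subspace.

Applying the lemma inside (6), and letting $\eta\to0$, $\ell'\to\ell$ and $I'\to I$, proves Theorem 1. $\square$

## 4 The offset and long range order

We now ask which ODLRO the offset measures.

### 4.1 The one-color density matrix

HSW proposed to trace out everything except the $(1,1)$ element of an adjoint field. The largest eigenvalue $p_{\max}$ of the resulting density matrix, normalized to one in the confined phase, was expected to equal $c$.

Consider the Gaussian model with $D\ge2$ and $m=1$, and include the decoupled trace modes. It has $c=0$ for $T>1/\log D$ [2]. Dropping the zero-point energy, we have
$$Z(\beta)\ge1,\qquad Z(\beta/2)\le(1-e^{-\beta/2})^{-DN^2}.$$
By convexity of $\log Z$, the excitation energy is therefore $O(N^2)$. Gauge invariance shares it equally among the traceless components. So the mean occupation number $\bar n$ of the $(1,1)$ oscillator is bounded independently of $N$.

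Each occupation number has probability at most $p_{\max}$. Hence
$$\bar n\ge\sum_{j\ge1}(1-jp_{\max})_+\ge\frac1{2p_{\max}}-\frac12,\qquad\text{that is,}\qquad p_{\max}\ge\frac1{1+2\bar n}.$$
Normalizing by the confined-phase value can only increase this. *The one-color order parameter remains nonzero in the completely deconfined phase.*

The failure cannot be repaired by choosing another functional of the singlet Gibbs state. The rotor has only one singlet state, yet its offset $\mu(\beta/4I)$ takes all values in $[0,1)$.

More generally, let $\mathcal C$ be the quadratic Casimir operator, normalized so that $e^{-t\mathcal C}$ generates (7) with $P\equiv1$. Adding $t\,\mathcal C/\beta$ to any $H$ leaves the singlet state unchanged. However, it replaces $g$ by $B_tg$, and the lemma then forces $c\ge\mu(t/4)$.

The offset is thus a property of the response to color sources, and an ODLRO that measures it must involve such sources.

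### 4.2 A spin for each color

The Bose gas suggests what to do. For interacting bosons, the density of long permutation cycles need not equal the condensate density [12]. In spin-$\frac12$ models, however, long cycles express ferromagnetic order [13]. We therefore attach a spin to the colors.

Add static fermions $\psi_{i\uparrow},\psi_{i\downarrow}$ in the fundamental representation. Fix their total number to $N$, and cancel their U(1) charge by a background charge. In a lattice theory they sit at the site under consideration. Their total spin $\vec S=\frac12\sum_i\psi_i^\dagger\vec\sigma\psi_i$ is gauge invariant.

We impose the Gauss law on the combined system, with Hamiltonian
$$H-\frac{\delta}{\beta N}\vec S^{\,2},\qquad\delta\ge0 ,$$
and define
$$q_N(\delta)=\frac2N\big\langle\vec S^{\,2}\big\rangle^{1/2}.$$
The regulator $\delta$ preserves the SU(2) symmetry and will be removed. At $\delta=0$, the spectators feel the theory only through the Gauss law.

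This is ODLRO in the sense of Yang [14]. Regard $\psi^\dagger_{i\downarrow}$ as annihilating an antiquark, so that $S^-$ annihilates a quark-antiquark pair. The color-singlet pair is an eigenvector of the pair density matrix, with eigenvalue
$$\frac{\langle S^+S^-\rangle}{N}=\frac{N\,q_N^2}{6}.$$
This eigenvalue is macroscopic exactly when $q_N$ stays positive.

**Theorem 2.** *Let $c$ be the offset of the theory without spectators.*

*(a) For every $\delta>0$, $\liminf_Nq_N(\delta)\ge c$. If the inertia is bounded, this also holds at $\delta=0$.*

*(b) Suppose that the theory factorizes, with a density $\rho$ that is even and non-increasing on $(0,\pi]$. Then*
$$\lim_{\delta\to0^+}\ \limsup_{N\to\infty}\,q_N(\delta)=c=1-\frac MN .$$
*If in addition the inertia is bounded, then $\lim_Nq_N(0)=c$.*

The proof is in Appendix B. The underlying relation is of Banks-Casher type [15], as is the probe-quark analysis of [7]. Here no symmetry-breaking source is needed, and the statement holds for every potential.

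Combining (a) with (4) and (5) proves ODLRO at low temperature in lattice Yang-Mills theory (at $\delta=0$) and in the Yang-Mills matrix model (for every $\delta>0$). Under the hypothesis of (b), the order is maximal in the confined phase and disappears exactly when the offset does. This is the behavior that HSW required of ODLRO.

The rotor provides a check. In the notation of Appendix B, its spin $S=N/2-k$ has the weight
$$(2S+1)\Big[\tbinom Nk^2-\tbinom N{k-1}^2\Big]e^{-tk(N-k+1)/N}.$$
By Stirling's formula, this concentrates at $2S/N=\mu(t/4)$, which is the offset found in Sec. 2.2.

## 5 Discussions

We have proved that the confined component survives arbitrary bosonic interactions at low temperature, and that it implies ODLRO. The exact equality in Theorem 2(b) also needs factorization and a single symmetric peak. These are the standard large-$N$ picture away from first-order transition points, and they agree with simulations [4]. We have not proved them for the Yang-Mills models.

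#### Complete confinement?

Our bounds give $c\to1$ as $T\to0$, but not $c=1$ at a positive temperature. The rotor shows that no theorem covering our whole class can give more. Proving that the center symmetry is unbroken will require further properties of the Yang-Mills potential.

#### A de Broglie criterion for D-branes?

HSW suggested that D-branes condense when their thermal wavelengths overlap. Equations (2) and (3) give a sufficient condition of this kind in the bosonic theory. In supersymmetric models the positivity used in (6) is lost, and a new idea is needed.

#### The continuum limit?

The bound (4) concerns the bare Polyakov loop, and it reflects the self-energy of a static quark. By Sec. 4.1, changing that self-energy changes the offset. A continuum definition of $M$ through the offset must therefore come with a renormalization prescription.

## A More on the noisy Polyakov loop

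We prove the lemma by the method of characteristics, which is standard for unitary Brownian motion [9,16]. Here the characteristic is matrix valued. Write
$$\Gamma(Y)=(1+Y)(1-Y)^{-1}.$$
All error terms below depend only on $r$ and $t_0$.

**Concentration.** Let $\|Q\|\le1$ and $\|Z\|\le r$. The function $f(B)={\rm tr}[Q\,\Gamma(ZB)]$ has Lipschitz constant $L=2(1-r)^{-2}N^{-1/2}$ in the Hilbert-Schmidt norm.

The conditional expectation of $f(B_u)$ given $B_v$ is an average of right translates of $f$, so it has the same Lipschitz constant. The real and imaginary parts of this martingale therefore have quadratic variation at most $L^2t_0/N=O(N^{-2})$. Hence $f(B_u)$ has fluctuations $O(1/N)$, and fixed deviations have probability at most $e^{-\kappa N^2}$.

**The characteristic.** Fix $|z|=r>0$, and solve backward in time
$$\frac{dZ_u}{du}=\tfrac12\sigma(u)P(u)Z_u,\qquad Z_t=zW,$$
where
$$\sigma(u)=\mathbb E\,\hat\sigma(u),\qquad \hat\sigma(u)={\rm tr}\big[P(u)\,\Gamma(Z_uB_u)\big].$$
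The right-hand side is Lipschitz on $\|Z\|\le r$. On this ball, ${\rm Re}\,\sigma\ge0$ and $|\sigma|\le\frac{1+r}{1-r}$. So the backward flow contracts, the solution exists on $[0,t]$, and $\|Z_u\|\,\|Z_u^{-1}\|=O(1)$.

Let $G=(1-BZ)^{-1}$. We use
$$(P\,dA\,P)\,Q\,(P\,dA\,P)=P\,{\rm tr}(PQ)\,du,\qquad ZGB=\tfrac12\big(\Gamma(ZB)-1\big).$$
In Itô's formula for $G$, the drift of $B$, the motion of $Z$ and the second-order term are all multiples of $GBPZG$. Their coefficients are $-\frac12{\rm tr}P$, $\frac12\sigma$ and $-\frac12(\hat\sigma-{\rm tr}P)$. Therefore
$$\frac{d}{du}\mathbb E\,G=\tfrac12\,\mathbb E\big[(\sigma-\hat\sigma)\,GBPZG\big]. \tag{8}$$

By concentration, the right-hand side is $O(1/N)$ in operator norm. Integrating from $0$ and conjugating by $Z_u$ gives
$$\mathbb E\,\Gamma(Z_uB_u)=\Gamma(Y_u)+O(1/N),\qquad Y_u=Z_uZ_0Z_u^{-1}. \tag{9}$$

**Singular values.** Let $\Pi_{uv}$ be the ordered product of the factors $\exp(-\frac12\sigma P\,du)$ over $[u,v]$, so that $Z_u=\Pi_{uv}Z_v$. Then $Y_u=\Pi_{ut}\,zW\,\Pi_{0u}$. Define
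$$s=\log\frac1r+\frac12\int_0^t{\rm Re}\,\sigma\,du,\qquad x=\tanh\frac s2>0 .$$

Write the singular values of $Y_u$ as $e^{-s_j}$, with $s_1\ge\dots\ge s_N$. The norms of the factors and of their inverses give $0<s_j\le s$. The determinant, together with ${\rm tr}P\ge1-\epsilon$, gives
$$\frac1N\sum_js_j\ge(1-\epsilon)s .$$

Let ${\rm Re}\,\Gamma$ denote the Hermitian part. For a vector $v=(1-Y_u)f$,
$$\frac{\langle v,{\rm Re}\,\Gamma(Y_u)\,v\rangle}{|v|^2}=\frac{|f|^2-|Y_uf|^2}{|f-Y_uf|^2}\ge\frac{|f|-|Y_uf|}{|f|+|Y_uf|}.$$
By the min-max principle, the $j$-th largest eigenvalue of ${\rm Re}\,\Gamma(Y_u)$ is at least $\tanh(s_j/2)$. By concavity, this is at least $xs_j/s$.

The numbers $xs_j/s$ have mean at least $(1-\epsilon)x$, and each is at most $x$. By Ky Fan's principle, the trace against $P$ is at least the sum of the smallest ${\rm rank}\,P$ eigenvalues, and this sum omits at most $\epsilon N$ of them. Thus
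$${\rm tr}\,{\rm Re}\,\Gamma(Y_u)\ge(1-\epsilon)x,\qquad{\rm tr}\big[P\,{\rm Re}\,\Gamma(Y_u)\big]\ge(1-2\epsilon)x . \tag{10}$$

**Closing the inequality.** Equations (9) and (10) give ${\rm Re}\,\sigma\ge(1-2\epsilon)x-O(1/N)$. For large $N$, the term $\log(1/r)$ in $s$ absorbs the error, so
$$s\ge\tfrac12(1-2\epsilon)\,t\,x .$$
Hence $x\ge\tanh(Jx)$ with $J=(1-2\epsilon)t/4$. Since $x>0$, this forces $x\ge\mu(J)$.

Evaluating (9) and (10) at $u=t$ now gives
$$\mathbb E\,{\rm Re}\,h_{B_tW}(z)\ge(1-\epsilon)\mu(J)-O(1/N).$$
Apply concentration on a finite net of the circle $|z|=r$, where $h$ is uniformly Lipschitz. The minimum principle extends the bound to the disc. $\square$

**The case $P\equiv1$.** Appendix B also needs the usual subordination relation [9], in the form
$$\mathbb E\,h_{B_tW}(z)=h_W(\zeta)+O(1/N)\qquad\text{if}\qquad z=\zeta\,e^{t\,h_W(\zeta)/2},\quad|\zeta|\le|z|\le r. \tag{11}$$
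To obtain it, take the trace of (8) with the constant $\sigma=h_W(\zeta)$ and $Z_u=\zeta e^{u\sigma/2}W$. Now $\hat\sigma=2\,{\rm tr}\,G-1$, so concentration and Gronwall's inequality give (11).

## B More on the spectator spin

**An exact representation.** By skew Howe duality, spectator states of spin $S=N/2-k$ carry the U($N$) representation with highest weight $(1^k,0^{N-2k},(-1)^k)$. Its Casimir is
$$\mathcal C=\frac{k(N-k+1)}N={\rm const}-\frac{S(S+1)}N. \tag{12}$$

Let $a_S$ be the expectation value of its character in the theory without spectators. This is a ratio of partition functions, so $a_S\ge0$. The probability of spin $S$ is proportional to
$$(2S+1)\,a_S\,e^{\delta S(S+1)/N}.$$

Let $\theta_j$ be the phases of $g$. Tracing $\hat g\,e^{2yS_z}$ over the spectators gives
$$\sum_Sa_S\frac{\sinh(2S+1)y}{\sinh y}=\Big\langle\int_0^{2\pi}\frac{d\alpha}{2\pi}\prod_j\big(2\cosh y+2\cos(\theta_j+\alpha)\big)\Big\rangle ,$$
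where the $\alpha$ integral fixes the fermion number. Take $\delta>0$ and multiply both sides by $y\sinh y\;e^{-Ny^2/\delta}$, with $y>0$.

The left-hand side becomes a positive weight for $(S,y)$. Integrating over $y$ reproduces the spin distribution above. At fixed $S$, $y$ is the length of a three-dimensional Gaussian vector whose mean has length $\delta(2S+1)/2N$ and whose variance per component is $\delta/2N$. Hence
$$q_N(\delta)^2=\big\langle(2y/\delta)^2\big\rangle+O(1/N). \tag{13}$$

The right-hand side shows that the same $y$ is distributed according to the positive weight
$$w(g)\,y\sinh y\;e^{N\Phi},\qquad\Phi=-\frac{y^2}\delta+\frac1N\sum_j\log\big(2\cosh y+2\cos(\theta_j+\alpha)\big).$$
For every $g$, the integral of $y\sinh y\,e^{N\Phi}$ over $y$ and $\alpha$ lies between $e^{-CN}$ and $e^{CN}$. So negligible events remain negligible under this weight.

Finally, $\partial_y\Phi=-2y/\delta+f(y)$, where
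$$f(y)={\rm Re}\,h_g(-e^{-y+i\alpha})=\frac1N\sum_j\sum_{n\in\mathbb Z}\frac{2y}{y^2+\big(\theta_j+\alpha+(2n+1)\pi\big)^2}. \tag{14}$$
In particular, $f(y)/y$ is decreasing.

**Proof of (a) for $\delta>0$.** We may assume $c>0$. Put $y_*=\delta c/2$. For every $\eta>0$, outside a negligible event,
$${\rm Re}\,h_g(\zeta)\ge c-\eta\qquad\text{for all }|\zeta|=e^{-y_*}. \tag{15}$$

Fix $y_1<y_*$. For each $j$, some term in (14) has $|\theta_j+\alpha+(2n+1)\pi|\le\pi$. Therefore, for $y\le y_1$,
$$\frac{f(y)}y\ge\frac{f(y_*)}{y_*}+\gamma,\qquad\gamma=\frac2{y_1^2+\pi^2}-\frac2{y_*^2+\pi^2}>0 .$$

For $\eta$ small enough, this gives $\partial_y\Phi\ge\gamma y/2$ on $(0,y_1]$, uniformly in $\alpha$ and in all $g$ obeying (15). So for any $y_2<y_1$, the region $y\le y_2$ has exponentially small probability. Letting $y_2\to y_*$ in (13) proves the claim.

**Proof of (a) for $\delta=0$.** With bounded inertia, the operator $K$ of Sec. 3 is $\mathcal C/I'$, which commutes with $H$. Thus $g$ is distributed as $B_tg'$, where $t=\beta/I'$ and $g'$ is an independent Polyakov loop of $H'$. By (12), the spin distribution of $H$ at $\delta=0$ equals that of $H'$ at $\delta=t$.

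It therefore suffices to prove (15) for $g'$, with $y_*=tc/2$ and with $c$ still the offset of $g$. Suppose that ${\rm Re}\,h_{g'}(\zeta)<c-\eta$ at some point with $|\zeta|=e^{-tc/2}$. Then $z=\zeta e^{t\,h_{g'}(\zeta)/2}$ satisfies $|z|\le e^{-t\eta/2}<1$.

By (11) and concentration, ${\rm Re}\,h_g(z)<c-\eta/2$ with conditional probability at least $\frac12$. This event is negligible by the definition of $c$. Hence the failure of (15) for $g'$ is negligible too.

**Proof of (b).** Fix $y_0>0$. By factorization, we may replace the phases in $\Phi$ by $\rho$, up to a shift of $\alpha$. Outside a negligible event, the error is arbitrarily small, uniformly for $y\ge y_0$.

The convolution of two even functions that are non-increasing on $[0,\pi]$ is largest at the origin. So the $\alpha$ integral is dominated by $\alpha=0$. Up to the factor $y\sinh y$, the density of $y$ is then proportional to $e^{N(\phi(y)+o(1))}$, with
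$$\phi'(y)=-\frac{2y}\delta+f_\rho(y).$$
Here $f_\rho$ is (14) evaluated with $\rho$ at $\alpha=0$. It satisfies $f_\rho(y)\to2\pi\rho(\pi)=c$ as $y\to0$.

Given $\eta>0$, set $y_0=\delta(c+2\eta)/2$, and take $\delta$ so small that $f_\rho(y_0)\le c+\eta$. Since $f_\rho(y)/y$ decreases, for all $y\ge y_0$ we have
$$\phi'(y)\le-\frac{2y}{\delta}\cdot\frac{\eta}{c+2\eta}.$$
Larger values of $y$ are thus exponentially suppressed, and (13) gives $\limsup_Nq_N(\delta)\le c+2\eta$. Together with (a), this proves the first statement.

The second statement follows from (a), because $q_N(\delta)$ is non-decreasing in $\delta$. $\square$

## C More on the size of the matrices

Here we derive (5). Rescale so that $\Omega=1$, and let
$$\Lambda(X)=\sum_a{\rm tr}|X_a| .$$
For $\beta<9$ the right-hand side of (5) vanishes, so we take $\beta\ge9$.

**Lifting the flat directions.** We claim that
$$H\ge-\tfrac14\Delta+\tfrac14N^2\Lambda-\tfrac1{32}DN^2. \tag{16}$$

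If $m=1$, this follows from $x^2/2\ge|x|/4-1/32$. Otherwise $\lambda(D-1)=1$, and we use Simon's zero-point argument [17]. Half of the kinetic term, together with the quartic term, equals
$$\sum_{a\ne b}\Big[-\frac{\Delta_b}{4(D-1)}+\frac{\lambda N}4{\rm Tr}\big|[X_a,X_b]\big|^2\Big].$$

Fix $X_a$, with eigenvalues $x_i$. Each bracket is a collection of harmonic oscillators in $X_b$, with ground-state energy
$$\frac1{4(D-1)}\sum_{i,j}|x_i-x_j| .$$
Tracelessness gives $\sum_j|x_i-x_j|\ge N|x_i|$. Summing over $a$ and $b$ proves (16). The same argument, with rescaled coefficients, verifies the trace condition of Sec. 2.1.

**Two partition functions.** Consider the Gaussian singlet state with variance $\frac12$ in each orthonormal coordinate. Its kinetic, mass and quartic energies are at most $DN^2/4$, $DN^2/4$ and $DN^2/8$. Hence
$$Z\ge e^{-5\beta DN^2/8}. \tag{17}$$

For an upper bound we drop the singlet constraint. On Hermitian matrices, the Cayley transform has Jacobian $2^{N^2}\det(1+X^2)^{-N}$. In our normalization of the metric,
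$${\rm vol}\,{\rm U}(N)=N^{N^2/2}\,\frac{(2\pi)^{N(N+1)/2}}{\prod_{k<N}k!}.$$
Since $\log(1+x^2)\le|x|$, we obtain for $b>0$
$$\int dX\,e^{-bN\,{\rm Tr}|X|}\le\Big(\frac{\sqrt{2\pi}\,e^{3/4}}{2b}\Big)^{N^2}e^{o(N^2)}.$$
The same bound holds for traceless matrices, because ${\rm Tr}|X+x\mathbf 1|\le{\rm Tr}|X|+N|x|$.

The heat kernel of $-\frac14\Delta$ contributes $(\pi\beta)^{-1/2}$ per coordinate on the diagonal. Taking $b=\beta/16$ and using $8\sqrt2\,e^{3/4}<24$, the Golden-Thompson inequality gives, for large $N$,
$${\rm Tr}\,e^{-\beta(-\Delta/4+N^2\Lambda/16)}\le\big(24\,\beta^{-3/2}\big)^{DN^2}. \tag{18}$$

**The time spent in light configurations.** By the Feynman-Kac formula, the expectation value of $\exp\big(\frac3{16}N^2\int_0^\beta\Lambda\,d\tau\big)$ is the singlet partition function of $H-\frac3{16}N^2\Lambda$, divided by $Z$. Markov's inequality, together with (16)–(18), yields
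$${\rm Prob}\Big[\int_0^\beta\Lambda\,d\tau>\tfrac72D\beta\Big]\le e^{(-21+1+20)\beta DN^2/32}\,\big(24\,\beta^{-3/2}\big)^{DN^2}\le\big(\tfrac89\big)^{DN^2}.$$
So, outside a negligible event, $\Lambda\le7D$ for a time at least $\beta/2$.

For such $X$, let $E(X)$ be the intersection over $a$ of the spectral subspaces on which $|X_a|\le7D/\epsilon$. This assignment is covariant. Its codimension is at most $N\Lambda\epsilon/7D\le\epsilon N$.

By (3), these configurations are light with $I=196D^3/\epsilon^2$. Theorem 1 with $\ell=\beta/2$ gives (5). $\square$
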